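\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\softO}{\widetilde{O}}

\title[Complete addition laws in few variables]
{Complete addition laws in few variables\\ and fast arithmetic on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K15, 11G10, 11T71, 14Q15}

\begin{document}

\begin{abstract}
We prove that a principally polarized abelian variety of dimension $g$ over a number field or a large finite field $k$ has an embedding in $\PP^{6g-1}$ on which one addition law of bidegree $O(g^3)$ adds every pair of $k$-rational points. The projectively normal embeddings used until now have exponentially many coordinates. The main step is a bound, polynomial in $g$, for the regularity of a general projection. We deduce that, after a precomputation polynomial in the degree of the variety and in $\log q$, the group law over any finite field $\FF_q$ can be evaluated without exceptional cases in $g^{O(1)}\softO(\log q)$ bit operations. Both results have versions for arbitrary polarizations.
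\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ in $\PP^r$ over a field $k$. Following Lange and Ruppert~\cite{LaRu}, an \emph{addition law} of bidegree $(m,n)$ is a tuple $(p_0,\dots,p_r)$ of bihomogeneous polynomials of that bidegree such that
$$
x+y=(p_0(x,y):\dots:p_r(x,y))
$$
on the open set, assumed nonempty, where the $p_i$ do not all vanish. A set of addition laws is \emph{complete} when these open sets cover $A\times A$. A single law is \emph{$k$-complete} when its open set contains $A(k)\times A(k)$.

For elliptic curves, Bosma and Lenstra~\cite{BoLe} gave complete sets of two laws. Interest in $k$-complete laws began with the observation of Bernstein and Lange~\cite{BeLa} that suitable Edwards curves carry one, so that a program can add points without distinguishing cases. Arene, Kohel and Ritzenthaler~\cite{AKR} then showed that, if the absolute Galois group of $k$ is infinite, every abelian variety over $k$ has a $k$-complete law of bidegree $(2,2)$ in some embedding. Starting from $A\subset\PP^{r_0}$ and a separable extension of degree $d>r_0$, their construction lands in a projective space of dimension
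$$
r=(2d)^g(r_0+1)-1.
$$
For $g\le2$, over all but the smallest finite fields, they showed that the classical embeddings suffice. Explicit laws in genus two are due to Arene and Cosset~\cite{ArCo} and to Flynn and Khuri-Makdisi~\cite{FlKh}.

Exponential growth in $g$ is built into this theory. It deals with projectively normal embeddings, and for these a count of quadrics gives $r+1\ge 2^{g+1}-1$. The compact representation of Lubicz and Robert~\cite{LuRo} also uses at least $2^g$ coordinates. On Jacobians one can work with divisors on the curve instead, and the algorithms of Cantor~\cite{Cantor} and Khuri-Makdisi~\cite{KM} are polynomial in $g$. To our knowledge, all methods proposed for a general abelian variety spend at least $2^g$ operations on each addition, even if exceptional cases are allowed.

One can reduce the number of coordinates by a linear projection, but one then loses control of the degree of the addition laws. The general bounds for the Castelnuovo--Mumford regularity of a smooth variety, such as those of Mumford~\cite{BaMu} and of Kwak and Park~\cite{KwPa}, are linear in its degree. For an abelian variety the degree is larger than $g!$.

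In this paper we show that the number of coordinates and the bidegree can be small at the same time. A principally polarized abelian variety over a number field or a large finite field has an embedding in $\PP^{6g-1}$ with a $k$-complete addition law of bidegree $(D,D)$, where $D=96g^2(g+1)$ (see Theorem~\ref{thm:model}). The dimension $6g-1$ is optimal up to a factor of three. We use such models to remove the exponential dependence on $g$ from the cost of an addition. For an abelian variety of degree $\Delta$ in a classical embedding over any finite field $\FF_q$, a precomputation of length $(\Delta\log q)^{O(1)}$ allows every later addition to be done, by one formula, in
$$
(\log\Delta)^{O(1)}\,\softO(\log q)
$$
bit operations (see Theorem~\ref{thm:algorithm}). For the embeddings of level three or four of a principally polarized variety, this is $g^{O(1)}\softO(\log q)$. The precomputation then has length $g^{O(g)}(\log q)^{O(1)}$, so the result is asymptotic and is not proposed for use in small dimension.

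The main idea is to differentiate an equation of the projected variety with respect to the projection. A dimension count shows that a general projection satisfies an equation of small degree, and the derivatives of this equation invert the projection, in the same small degree. For projections to a hypersurface this device goes back to Kronecker (see~\cite{GLS}), and the equation then has degree $\Delta$. The inverse so obtained is only a rational map. We use the translations of $A$ to remove its base points, and a Koszul complex to deduce the regularity bound. The remaining ingredients come from earlier work: the description of addition laws by sections of a line bundle from~\cite{LaRu}, the use of norm forms from~\cite{AKR}, and the evaluation of polynomials by tables from Kedlaya and Umans~\cite{KU}.

In Section 2 we prove the regularity bound, in every characteristic, and obtain complete sets of addition laws on general projections.

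In Section 3 we construct a $k$-complete law of the same bidegree.

In Section 4 we specialize to finite fields and give the algorithm. We also add a short complement on bidegree $(2,2)$: over $\FF_q$, every level $n>(\sqrt q+1)^2$ admits a $k$-complete biquadratic law, whatever the dimension.

\section{General projections and completeness}

Let $A/k$ be an abelian variety of dimension $g\ge1$. If $V$ and $W$ are spaces of sections of line bundles on $A$, then $VW$ denotes the span of the products $vw$, and $V^n$ is defined accordingly. We fix a symmetric very ample line bundle $\LL$ whose embedding is projectively normal, that is, $H^0(\LL)^n=H^0(\LL^n)$ for all $n\ge1$. This holds if $\LL$ is geometrically the $a$-th power of an ample line bundle with $a\ge3$, and the ideal of $A$ is then generated by quadrics and cubics~\cite{Sekiguchi,Kempf}. We put
$$
\chi=h^0(\LL),\qquad \Delta=g!\,\chi,\qquad \NN=\LL^2,\qquad R_n=H^0(A,\NN^n).
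$$
Thus $\Delta$ is the degree of $A$ under $\LL$. An ample line bundle on $A$ has no higher cohomology, and by the Riemann--Roch theorem $\dim R_n=(2n)^g\chi$ for $n\ge1$ \cite[\S16]{MumAV}.

Throughout this section $j$ and $t$ are positive integers such that
\begin{equation}\label{eq:count}
(t+1)^j>(jt)^g\chi,
\end{equation}
and we set
\begin{equation}\label{eq:parameters}
r=2(j+g)-1,\qquad m=3jt,\qquad D=6(g+1)jt.
\end{equation}
Our aim is to show that $r+1$ general elements of $R_1$ span a space $V$ with $V^D=R_D$. We first recall a form of the Castelnuovo--Mumford lemma~\cite{MumQuad}.

\begin{lemma}\label{lem:koszul}
Let $a\ge1$ and let $W\subset R_a$ be basepoint-free. Then $WR_n=R_{n+a}$ for all $n>ga$.
\end{lemma}

\begin{proof}
We may assume $k$ algebraically closed and choose $g+1$ elements of $W$ without a common zero. Their Koszul complex, twisted by $\NN^{n+a}$, is exact. Its terms are sums of copies of $\NN^{n+a-ia}$ for $0\le i\le g+1$. These line bundles are ample and have no higher cohomology, so the complex of global sections is exact as well.
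\end{proof}

The next lemma inverts a general projection. For line bundles $\LL_1,\dots,\LL_j$ and $d=(d_1,\dots,d_j)$, we write $|d|=\sum d_i$ and $\LL^{(d)}=\bigotimes\LL_i^{d_i}$.

\begin{lemma}\label{lem:kronecker}
Let $\Omega$ be an algebraically closed extension of $k$, and let $\LL_1,\dots,\LL_j$ be line bundles on $A_\Omega$ algebraically equivalent to $\LL$. There is a dense open subset $U\subset\prod_i H^0(\LL_i)^2$, defined over any field of definition of the $\LL_i$, with the following property. For $(u_i,v_i)_i\in U(\Omega)$, put $P_i=\langle u_i,v_i\rangle$. Then there are $d\in\{0,\dots,t\}^j$, an index $i$ with $d_i\ge1$, and a nonzero section $Q$ of $\LL^{(d)}\otimes\LL_i^{-1}$ such that
\begin{equation}\label{eq:inverse}
Q\cdot H^0(\LL_i)\subset P_1^{d_1}\cdots P_j^{d_j}.
\end{equation}
\end{lemma}

\begin{proof}
For $d\in\{0,\dots,t\}^j$, let $F_d$ be the space of polynomials in $Y_1,Z_1,\dots,Y_j,Z_j$ which are homogeneous of degree $d_i$ in $(Y_i,Z_i)$ for each $i$. Substitution of $p=(u_i,v_i)_i$ gives a linear map
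$$
\rho_d(p):F_d\longrightarrow H^0(\LL^{(d)})
$$
whose matrix depends polynomially on $p$. Let $U$ be the open set on which each of these finitely many maps has its generic rank. Over $U$, the kernels of $\rho_d$ form a vector bundle.

Fix $p\in U(\Omega)$. For $d=(t,\dots,t)$, the source of $\rho_d(p)$ has dimension $(t+1)^j$ and its target has dimension $(jt)^g\chi$. By~\eqref{eq:count} it is not injective. Choose $d\in\{0,\dots,t\}^j$ with $|d|$ minimal such that $\rho_d(p)$ is not injective, and choose $\Phi\ne0$ in its kernel. Clearly $d\ne0$.

Some partial derivative of $\Phi$ is a nonzero polynomial. Otherwise the characteristic would be a prime $\ell$ and $\Phi=\Phi_1^{\ell}$, and since $A$ is reduced, $\Phi_1$ would be a relation of smaller degree. By symmetry we may assume $\partial\Phi/\partial Y_i\ne0$. Then $d_i\ge1$, and by the minimality of $|d|$ the section
$$
Q=\frac{\partial\Phi}{\partial Y_i}(p)
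$$
is not zero.

Let $s\in H^0(\LL_i)$, and let $p_\lambda$ be obtained from $p$ by replacing $u_i$ by $u_i+\lambda s$. Since the kernels form a vector bundle near $p$, there is an element $\Phi_\lambda$ of $F_d$, whose coefficients are rational functions of $\lambda$ regular at $0$, such that $\Phi_0=\Phi$ and $\Phi_\lambda(p_\lambda)=0$. Let $\Psi\in F_d$ be its derivative at $\lambda=0$. Differentiating the identity gives
$$
Qs+\Psi(p)=0.
$$
As $\Psi(p)$ lies in $P_1^{d_1}\cdots P_j^{d_j}$ and $Q$ does not depend on $s$, this proves~\eqref{eq:inverse}.
\end{proof}

The lemma gives no information at the zeros of $Q$, and we now use translations to move them. Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\bar k$. Write $\tau_a$ for translation by $a$, and $\LL_a=\tau_a^*\LL$. Consider the variety
$$
T=A\times H^0(\LL)^3
$$
over $\bar k$. To $z=(a,u,v,c)\in T(\Omega)$ we attach
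$$
P_z=\langle\tau_a^*u,\tau_a^*v\rangle\subset H^0(\LL_a),
\qquad
\gamma_z=\tau_{-a}^*c\in H^0(\LL_{-a}).
$$
By the theorem of the square $\LL_a\otimes\LL_{-a}\cong\NN$. Hence $\gamma_zP_z$ is a well-defined subspace of $R_1\otimes\Omega$, of dimension at most two.

Let $z_i=(a_i,u_i,v_i,c_i)\in T(\Omega)$ for $1\le i\le j$. We say that $(z_1,\dots,z_j)$ is \emph{good at} $x\in A(\Omega)$ if~\eqref{eq:inverse} holds, with $\LL_i=\LL_{a_i}$ and $P_i=P_{z_i}$, for some $d$, $i$ and $Q$ as in Lemma~\ref{lem:kronecker} with $Q(x)\ne0$.

\begin{lemma}\label{lem:good}
Let $x\in A(\Omega)$, and let $\mathbf z=(z_1,\dots,z_j)$ be a generic point of $T^j$ over $\bar k(x)$. Then $\mathbf z$ is good at $x$, and $\gamma_{z_i}(x)\ne0$ for all $i$.
\end{lemma}

\begin{proof}
The sections $u_i,v_i,c_i$ are generic over $\bar k(x,a_1,\dots,a_j)$. Since $\LL$ is basepoint-free, it follows that $\gamma_{z_i}(x)=c_i(x-a_i)\ne0$. It also follows that Lemma~\ref{lem:kronecker} applies and provides a section $Q\ne0$.

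The set $A(\bar k)$ is Zariski dense in $A_\Omega$, so there is $y\in A(\bar k)$ with $Q(y)\ne0$. Put $b=y-x$, and let $\mathbf z'$ be obtained from $\mathbf z$ by replacing each $a_i$ by $a_i+b$. Pulling back~\eqref{eq:inverse} by $\tau_b$ shows that $\mathbf z'$ is good at $x$.

The point $b$ is rational over $\bar k(x)$, so $\mathbf z'$ is also a generic point of $T^j$ over $\bar k(x)$. Some automorphism of $\Omega$ over $\bar k(x)$ therefore sends $\mathbf z'$ to $\mathbf z$. It fixes $A$, $\LL$ and $x$, and so it preserves the property of being good at $x$.
\end{proof}

Since $x$ depends on only $g$ parameters, $g$ additional points of $T$ are enough to treat all $x$ at once.

\begin{proposition}\label{prop:special}
There is a basepoint-free subspace $V\subset R_1\otimes\Omega$ of dimension at most $r+1$ such that
$$
J=\{\,Q\in R_{m-1}\otimes\Omega \;:\; QR_1\subset V^m\,\}
$$
is basepoint-free.
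\end{proposition}

\begin{proof}
Let $(z_1,\dots,z_{j+g})$ be a generic point of $T^{j+g}$ over $\bar k$, and put $V=\sum_l\gamma_{z_l}P_{z_l}$. Its dimension is at most $2(j+g)=r+1$.

Let $x\in A(\Omega)$, and let $e_l$ be the transcendence degree of $\bar k(x,z_1,\dots,z_l)$ over $\bar k(x,z_1,\dots,z_{l-1})$. As $\bar k(x)$ has transcendence degree at most $g$ over $\bar k$, we have
$$
e_l\le\dim T,\qquad \sum_{l=1}^{j+g}e_l\ge(j+g)\dim T-g.
$$
Hence $e_l=\dim T$ for at least $j$ indices $l$. Any $j$ of the corresponding $z_l$ form a generic point of $T^j$ over $\bar k(x)$. After renumbering, Lemma~\ref{lem:good} applies to $(z_1,\dots,z_j)$ and gives $d$, $i$ and $Q$.

Put $a=a_i$ and $Q_1=Q\prod_{l\le j}\gamma_{z_l}^{d_l}$. This is a section of $\NN^{|d|}\otimes\LL_a^{-1}$ with
$$
Q_1(x)\ne0,\qquad Q_1\cdot H^0(\LL_a)\subset V^{|d|}.
$$
Since $\LL_a$ is basepoint-free and $|d|\ge1$, some $v\in V$ does not vanish at $x$. Since $\LL_a$ is projectively normal, we also have $Q_1^3\cdot H^0(\LL_a^3)\subset V^{3|d|}$.

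By the theorem of the square, $\LL_a^3\otimes\NN^{-1}\cong\LL_{3a}$. This bundle has a section $\beta$ with $\beta(x)\ne0$, and $\beta R_1\subset H^0(\LL_a^3)$. As $3|d|\le m$, we can form
$$
Q_1^3\,\beta\,v^{m-3|d|}\in R_{m-1}\otimes\Omega.
$$
This section belongs to $J$ and does not vanish at $x$.
\end{proof}

\begin{theorem}\label{thm:normality}
Assume~\eqref{eq:count}, let $r$ and $D$ be given by~\eqref{eq:parameters}, and put $h=(2D)^g\chi$. There is a nonzero polynomial $\Xi$ of degree $Dh$ on $R_1^{r+1}$, with coefficients in $k$, with the following property. If $\Xi(s_0,\dots,s_r)\ne0$ and $V=\langle s_0,\dots,s_r\rangle$, then $(s_0:\dots:s_r)$ is a closed embedding $A\hookrightarrow\PP^r$ and
$$
V^n=R_n\qquad\text{for all }n\ge D.
$$
Such sections exist over $k$ as soon as $|k|>Dh$.
\end{theorem}

\begin{proof}
We first work over $\Omega$, with $V$ and $J$ as in Proposition~\ref{prop:special}. Put $n=D-(g+1)(m-1)$. Since $D=2(g+1)m$, we have $n>g(m-1)$ and $n\ge g+1$. Repeated use of Lemma~\ref{lem:koszul}, for $J$ and for $V$, gives
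$$
R_D=J^{g+1}R_n,\qquad R_n=V^{n-g-1}R_{g+1}.
$$
By projective normality $R_{g+1}$ is spanned by products of $g+1$ elements of $R_1$. Therefore
$$
R_D=V^{n-g-1}(JR_1)^{g+1}\subset V^{n-g-1+m(g+1)}=V^D.
$$

Now let $(s_0,\dots,s_r)$ vary among the $(r+1)$-tuples of elements of $R_1$. Express the monomials of degree $D$ in the $s_i$ in a $k$-basis of $R_D$. The resulting matrix has entries which are forms of degree $D$, over $k$, in the coordinates of the $s_i$. We have just found a tuple over $\Omega$ at which it has rank $h=\dim R_D$. We take for $\Xi$ a minor of size $h$ which does not vanish there.

If $\Xi(s_0,\dots,s_r)\ne0$, then $V^D=R_D$, and so $V$ is basepoint-free. The composite of $(s_0:\dots:s_r)$ with the $D$-th Veronese map is given by a spanning set of $R_D$. It is thus a closed embedding, and so is $(s_0:\dots:s_r)$. Lemma~\ref{lem:koszul} gives $V^n=R_n$ for $n>D$. Finally, a nonzero polynomial of degree less than $|k|$ does not vanish at every $k$-rational point.
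\end{proof}

Together with the vanishing of the higher cohomology of the $\NN^n$, the theorem says that the ideal sheaf of $A$ in $\PP^r$ is $(D+1)$-regular. In particular the ideal is generated in degrees at most $D+1$.

We pass to addition laws as in~\cite{LaRu} and~\cite[Section 2]{AKR}. Let $\mu$, $\delta$, $\pi_1$ and $\pi_2$ be the sum, the difference and the two projections $A\times A\to A$. Since $\NN$ is symmetric,
\begin{equation}\label{eq:parallelogram}
\mu^*\NN\otimes\delta^*\NN\cong\pi_1^*\NN^2\otimes\pi_2^*\NN^2
\end{equation}
by \cite[Proposition 2.2]{LaRu}, and the same holds for $\LL$. Put
$$
\MM_n=\mu^*\NN^{-1}\otimes\pi_1^*\NN^n\otimes\pi_2^*\NN^n
\cong\delta^*\NN\otimes\pi_1^*\NN^{n-2}\otimes\pi_2^*\NN^{n-2}.
$$

\begin{lemma}\label{lem:laws}
Let $s_0,\dots,s_\rho\in R_1$ span a space $V$ with $V^n=R_n$, where $n\ge2$. Each nonzero $w\in H^0(\MM_n)$ gives an addition law of bidegree $(n,n)$ for the embedding $(s_0:\dots:s_\rho)$, defined exactly where $w$ does not vanish. These laws form a complete set.
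\end{lemma}

\begin{proof}
By the K\"unneth formula, $w\cdot\mu^*s_i$ lies in $R_n\otimes R_n=V^n\otimes V^n$. It is therefore a polynomial $p_i$ of bidegree $(n,n)$ in the $s_l(x)$ and the $s_l(y)$. The $\mu^*s_i$ have no common zero, so $(p_0,\dots,p_\rho)$ represents $x+y$ exactly where $w\ne0$. The second expression for $\MM_n$ shows that it is basepoint-free.
\end{proof}

\section{$k$-complete addition laws}

By Lemma~\ref{lem:laws}, we need a section of $\MM_n$ without $k$-rational zeros. As in~\cite[Theorem 3.1]{AKR} we obtain it from norm forms. Taking two norms of consecutive degrees allows us to keep the embedding fixed.

\begin{lemma}\label{lem:norm}
Let $d>\rho$, and let $s_0,\dots,s_\rho\in R_1$ span a space $V$ with $V^{2d+2}=R_{2d+2}$. If $k$ has separable extensions of degrees $d$ and $d+1$, then the embedding $(s_0:\dots:s_\rho)$ has a $k$-complete addition law of bidegree $(2d+2,2d+2)$.
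\end{lemma}

\begin{proof}
For $e\in\{d,d+1\}$, let $k(\alpha)/k$ be separable of degree $e$, and put
$$
\nu_e=N_{k(\alpha)/k}(s_0+\alpha s_1+\dots+\alpha^\rho s_\rho)\in R_e.
$$
The elements $1,\alpha,\dots,\alpha^\rho$ are linearly independent over $k$ and $V$ is basepoint-free. Hence $\nu_e$ has no zero in $A(k)$. By~\eqref{eq:parallelogram},
$$
w=\mu^*\nu_d\cdot\delta^*\nu_{d+1}
$$
is a section of $\MM_{2d+2}$, and it has no zero in $A(k)\times A(k)$.
\end{proof}

With the parameters~\eqref{eq:parameters}, the integer $d=D/2-1$ is greater than $r$. The lemma thus applies in bidegree $(D,D)$ to the embeddings of Theorem~\ref{thm:normality}.

If $A$ has a principal polarization $\lambda$ over $k$, we can take for $\LL$ the square of $(1,\lambda)^*\mathcal P$, where $\mathcal P$ is the Poincar\'e bundle. This bundle is symmetric, is defined over $k$, and is geometrically the fourth power of an ample bundle. It has $\chi=4^g$.

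\begin{theorem}\label{thm:model}
Let $A/k$ be an abelian variety of dimension $g$, with $\LL$ and $\chi$ as in Section~2, and put $D=12g(g+1)\lceil2g\chi^{1/g}\rceil$. For a principally polarized $A$ one can take $D=96g^2(g+1)$.
\begin{enumerate}
\item If $|k|>D(2D)^g\chi$, then $A$ has an embedding over $k$ in $\PP^{6g-1}$ whose addition laws of bidegree $(D,D)$ form a complete set. If moreover $k$ is finite or is a number field, one of these laws is $k$-complete.
\item If $A$ is principally polarized and $k$ is any finite field, then $A$ has an embedding over $k$ in a projective space of dimension $O(g^2\log 2g)$ with a $k$-complete addition law of bidegree $(n,n)$, where $n=O(g^3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $j=2g$ and $t=\lceil2g\chi^{1/g}\rceil$. Then $(t+1)^j>t^gt^g\ge(jt)^g\chi$, and~\eqref{eq:parameters} gives $r=6g-1$ and the stated value of $D$. Finite fields and number fields have separable extensions of every degree. So (1) follows from Theorem~\ref{thm:normality} and Lemmas~\ref{lem:laws} and~\ref{lem:norm}.

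For (2), choose $K/k$ of degree $e=O(g\log 2g)$ with $|K|>D(8D)^g$, and apply Theorem~\ref{thm:normality} over $K$. Write each of the $6g$ sections so obtained in a basis of $K/k$. This gives $6ge$ elements of $R_1$. Their span $V$ contains the original sections after extension of scalars, so $V^n=R_n$ for $n\ge D$. We conclude by Lemma~\ref{lem:norm} with $d=\max(D/2-1,\,6ge)$.
\end{proof}

\begin{remark}
For any embedding $A\subset\PP^r$ with hyperplane class $H$, the normal bundle has total Chern class $(1+H)^{r+1}$. Its $g$-th Chern class is not zero, so $r\ge2g$.

The bidegree can be lowered at the price of a constant factor in $r$. If $\chi=4^g$ and $\kappa\ge1$ is a fixed integer, then $j=(\kappa+1)g$ and $t=\lceil(4j)^{1/\kappa}\rceil$ satisfy~\eqref{eq:count}. They give $r=2(\kappa+2)g-1$ and $D=O(g^{2+1/\kappa})$.
\end{remark}

\begin{remark}
The dimension $6g-1$ is available over every infinite field with infinite absolute Galois group. Such a field has a separable extension of some degree $d>g$. The norm construction, applied to $g+1$ sections of $\LL$ without a common zero, gives a section of $\LL^d$ with no zero in $A(k)$. Replace $\LL$ by $\LL^d$, and let $\nu\in R_1$ be the square of this section. Then $\delta^*\nu\cdot\pi_1^*\nu^{D-2}\cdot\pi_2^*\nu^{D-2}$ gives a $k$-complete law on the embedding of Theorem~\ref{thm:model}(1). Here $D=O(g^3d\chi^{1/g})$, where $\chi$ refers to the original $\LL$.
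\end{remark}

\section{The finite field case}

In this section $k=\FF_q$. Running times are counted in bit operations on a random access machine, $\softO(n)$ stands for $n(\log(n+2))^{O(1)}$, and all implied constants are absolute.

\subsection{Evaluation by tables}

The following lemma is due in substance to Kedlaya and Umans~\cite{KU}, and a multivariate statement appears in~\cite{LMW}. We include the proof in order to have the bounds in the form we need.

\begin{lemma}\label{lem:table}
Let $K$ be a finite field and $\lambda=\log_2|K|$. Let $f$ be a polynomial over $K$ in $a$ variables, of total degree at most $b$, where $b\ge\max(a,2)$. In time $b^{O(a)}\lambda^{O(1)}$ one can build a table with which $f$ is evaluated at any point of $K^a$ in time $b^{O(1)}\softO(\lambda)$. The addresses read in the table are computed from the point alone.
\end{lemma}

\begin{proof}
Write $K=\FF_p[Z]/(E)$ with $\deg E=e$, and let $M=(b+1)^a$, which bounds the number of monomials. Lift the coefficients of $f$ and the coordinates of the point to polynomials in $\ZZ[Z]$ of degree less than $e$, with coefficients in $[0,p)$. The value of the lifted polynomial has degree less than $e(b+1)$ in $Z$, and its coefficients lie between $0$ and $M(ep)^{b+1}$. Let $2^c$ be the least power of two above this bound, and substitute $Z=2^c$. It now suffices to evaluate a fixed integer polynomial $F$ at an integer point where its value lies in $[0,2^\beta)$, with
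$$
\beta=ce(b+1)=O(b^3\lambda\log2\lambda).
$$

By Chebyshev's estimate, this value is determined by its residues modulo the primes $\ell\le C\beta$, for an absolute constant $C$. For each such $\ell$, reduce the coefficients of $F$ and the coordinates of the point to integers in $[0,\ell)$. The value of the resulting polynomial $F_\ell$ is less than $M\ell^{b+1}$. So it lies in $[0,2^{\beta'})$ with $\beta'=O(b^2\log2\lambda)$, and is determined by its residues modulo the primes $\ell'\le C\beta'$.

The table lists, for every pair $(\ell,\ell')$, the values of $F_\ell$ modulo $\ell'$ at all points of $\FF_{\ell'}^{\,a}$. It has at most $C\beta(C\beta')^{a+1}$ entries, and each is a sum of at most $M$ terms. Since $(\log2\lambda)^a\le a!\cdot2\lambda$, it is built in time $b^{O(a)}\lambda^{O(1)}$.

To evaluate $f$, we reduce the point modulo all $\ell$ and then modulo all $\ell'$. We read one entry for each pair $(\ell,\ell')$ and apply the Chinese remainder theorem twice. We then read off the digits in base $2^c$ and reduce modulo $p$ and $E$. With fast arithmetic and fast multi-modular reduction and reconstruction \cite[Chapter 10]{GG}, the cost is $\softO(\beta)\,\beta'^{\,O(1)}$.
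\end{proof}

\subsection{The cost of an addition}

We suppose that $A$ is embedded by the complete linear system of $\LL$, with coordinates $X_1,\dots,X_\chi$, and that its ideal is generated in degrees two and three. As recalled in Section~2, this covers the classical embeddings. The input consists of:
\begin{itemize}
\item bases of the ideal in degrees two and three;
\item biquadratic forms $B_{ab}$ representing the sections $\mu^*X_a\cdot\delta^*X_b$ under a fixed isomorphism $\mu^*\LL\otimes\delta^*\LL\cong\pi_1^*\LL^2\otimes\pi_2^*\LL^2$.
\end{itemize}
The columns of $(B_{ab})$ are the usual complete set of biquadratic laws. In theta coordinates they are given by Riemann's addition formulas.

\begin{theorem}\label{thm:algorithm}
There is a randomized algorithm, whose output is always correct, which takes an abelian variety $A/\FF_q$ of degree $\Delta$ given as above and runs in expected time $(\Delta\log q)^{O(1)}$. It returns an extension $K/\FF_q$ with $\log|K|=O(\log(q\Delta))$, an embedding $\iota:A_K\hookrightarrow\PP^r$ with $r=O(\log\Delta)$, and a table. With this table the following can be done deterministically, for all $x,y\in A(K)$.
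\begin{enumerate}
\item From $\iota(x)$ and $\iota(y)$ one obtains $\iota(x+y)$, by evaluating one fixed addition law, in time $(\log\Delta)^{O(1)}\softO(\log q)$. The same holds for $\iota(x-y)$.
\item One passes from $x$ to $\iota(x)$, and back, in time $(\chi\log q)^{O(1)}$.
\end{enumerate}
If $\chi\le4^g$, then $r=O(g)$ and an addition takes time $g^{O(1)}\softO(\log q)$.
\end{theorem}

\begin{proof}
\emph{Parameters.} Put $t=\lceil\log_2\Delta\rceil\ge2$. We have $g\log t=O(t)$. This is clear if $g\le\sqrt t$, and otherwise $g\log t\le2g\log g=O(t)$ because $g!\le\Delta$. Let $j=\lceil Ct/\log_2t\rceil$ with $C\ge1$. Then
$$
j\log_2(t+1)\ge Ct,\qquad g\log_2(jt)+\log_2\chi=O\big((1+\log C)\,t\big),
$$
so~\eqref{eq:count} holds for a suitable absolute constant $C$. With $r$ and $D$ as in~\eqref{eq:parameters}, we have $r=O(t/\log t)$ and $D=O(t^3)$. Consequently
\begin{equation}\label{eq:sizes}
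h=(2D)^g\chi=\Delta^{O(1)},\qquad (2D)^{2r+2}=\Delta^{O(1)}.
\end{equation}
Let $K$ be the smallest extension of $\FF_q$ with $|K|>2Dh$, and put $d=D/2-1$. We construct $K$, and its extensions of degrees $d$ and $d+1$, by testing random polynomials for irreducibility. From now on we work over $K$.

\emph{The coordinate ring.} Put $H_n=H^0(\LL^n)$. For $n\le2D$ we compute a basis of $H_n$ consisting of monomials in the $X_a$, together with the multiplication map $H_1\otimes H_{n-1}\to H_n$. For $n\le3$ these are read from the input. For $n\ge4$ the ideal has no minimal generator of degree $n$. This means that the Koszul sequence
$$
\textstyle\bigwedge^2H_1\otimes H_{n-2}\longrightarrow H_1\otimes H_{n-1}\longrightarrow H_n\longrightarrow0
$$
is exact, so $H_n$ is the cokernel of a matrix already known. All the $H_n$ in question have dimension at most $h$, so this takes $\Delta^{O(1)}$ operations in $K$. Within the same bound we can then multiply in $\bigoplus R_n$ and in $\bigoplus(R_n\otimes R_n)$, up to degree $n=D$.

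\emph{The embedding.} Choose $s_0,\dots,s_r\in R_1=H_2$ uniformly at random, and test whether their monomials of degree $D$ span $R_D$. By Theorem~\ref{thm:normality} and the Schwartz--Zippel lemma, this happens with probability at least $1-Dh/|K|>1/2$. Repeat until it does, put $\iota=(s_0:\dots:s_r)$, and select a basis of $R_D$ among these monomials. By~\eqref{eq:sizes}, each trial takes $\Delta^{O(1)}$ operations in $K$.

\emph{The addition law.} Each $s_i$ is a quadratic form in the $X_a$, and
$$
\mu^*(X_aX_{a'})\cdot\delta^*(X_bX_{b'})=B_{ab}B_{a'b'}.
$$
So we can compute the elements $\mu^*s_i\cdot\delta^*s_l$ of $R_2\otimes R_2$. The $K$-complete law of Lemma~\ref{lem:norm} has components
$$
p_i=\mu^*(s_i\nu_d)\cdot\delta^*\nu_{d+1}.
$$
Both $s_i\nu_d$ and $\nu_{d+1}$ are explicit forms of degree $d+1$ in $s_0,\dots,s_r$. Expanding them writes $p_i$ as a linear combination of at most $D^{2r+2}$ products, each of $d+1$ of the elements just computed. This gives $p_i$ as an element of $R_D\otimes R_D$. In the selected basis it becomes a polynomial of bidegree $(D,D)$ in the coordinates of $\iota(x)$ and $\iota(y)$. Exchanging the roles of $\mu$ and $\delta$ gives a formula for $\iota(x-y)$, again valid on all of $A(K)\times A(K)$.

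\emph{The conversions.} The map $\iota$ is given by $r+1$ quadratic forms in $\chi$ variables. For its inverse, write each section $\nu_d\nu_{d+1}X_aX_b\in R_D$ as a form of degree $D$ in the $s_i$. At a point $x\in A(K)$, these $\chi^2$ forms give a nonzero multiple of the matrix $(X_a(x)X_b(x))$. Any nonzero row of it represents $x$.

\emph{The table.} Apply Lemma~\ref{lem:table}, with $a=2r+2$ and $b=2D$, to the polynomials for the sum, the difference and the inverse of $\iota$. By~\eqref{eq:sizes} this takes time $(\Delta\log q)^{O(1)}$. Each polynomial is then evaluated in time $D^{O(1)}\softO(\log|K|)$, which is $(\log\Delta)^{O(1)}\softO(\log q)$. This proves (1). It also proves (2), since $g<\chi$ and so $\log\Delta=\chi^{O(1)}$. If $\chi\le4^g$, then $t=O(g\log 2g)$, which gives the last assertion.
\end{proof}

One reason to ask for a $k$-complete law is that the course of a computation should not depend on the points being added. The addresses read in a table do depend on them. This dependence can be removed when many additions are done together.

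\begin{corollary}
For every $M\ge1$ there is a Boolean circuit of size
$$
\big(M+\Delta^{O(1)}\big)\big(\log(Mq\Delta)\big)^{O(1)}
$$
which adds $M$ arbitrary pairs of points of $\iota(A(K))$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:table}, an addition consists of computing a list of addresses, reading the table at these addresses, and combining the entries. The first and last steps have circuits of size polynomial in $\log(q\Delta)$. The readings for all $M$ additions are done together, in the standard way, with a sorting network~\cite{Batcher}. We sort the table entries and the requests by address, placing each entry before the requests for it. We copy each entry forward to these requests, and then sort the requests back into their original order.
\end{proof}

\begin{remark}
Assertion (2) of Theorem~\ref{thm:algorithm} is an essential part of the statement. Addition is trivially fast if $A(\FF_q)$ is written as a product of cyclic groups, but passing to that representation is a discrete logarithm problem.

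The method of~\cite{KU} also handles polynomials of large degree, so one could apply it to a hypersurface model of $A$. Formulas of degree $\Delta^{O(1)}$ in $O(g)$ variables would lead in this way to tables of size $\Delta^{O(g)}$. It is Theorem~\ref{thm:normality} that makes the precomputation polynomial in $\Delta$. We do not know whether it can be made polynomial in $\chi$, or whether a general abelian variety has a model whose group law is computed by an arithmetic circuit of size polynomial in $g$.
\end{remark}

\subsection{Biquadratic laws}

We finally return to bidegree $(2,2)$ and complete linear systems. The power of the line bundle used in~\cite[Theorem 3.1]{AKR} grows with the dimension. Over a fixed finite field it can be taken constant.

We use the following case of a theorem of Pareschi and Popa~\cite[Theorem 2.4]{PaPo}. Let $\mathcal F$ be a vector bundle on an abelian variety over an algebraically closed field, with $H^i(\mathcal F\otimes P)=0$ for all $i>0$ and all $P\in\operatorname{Pic}^0$. Then the tensor product of $\mathcal F$ with any ample line bundle is globally generated.

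\begin{proposition}
Let $A$ be an abelian variety over $k=\FF_q$, let $\LL_0$ be a symmetric ample line bundle on $A$, and let $n>(\sqrt q+1)^2$. Then the points of $A(k)$ are linearly independent in the embedding given by $\LL_0^n$, and this embedding has a $k$-complete addition law of bidegree $(2,2)$.
\end{proposition}

\begin{proof}
Let $\pi$ be the Frobenius endomorphism. Then $\psi=1-\pi$ is a separable isogeny with kernel $A(k)$. Let $\dagger$ be the Rosati involution of $\LL_0$, so that $\pi^\dagger\pi=q$. The eigenvalues of $\psi^\dagger\psi$ are the numbers $|1-\omega|^2\le(\sqrt q+1)^2$, where $\omega$ runs over the eigenvalues of $\pi$. Hence $n-\psi^\dagger\psi$ is totally positive, and $\mathcal H=\LL_0^n\otimes\psi^*\LL_0^{-1}$ is ample \cite[\S21]{MumAV}.

Put $\mathcal F=\psi_*\mathcal H$. For $P\in\operatorname{Pic}^0(A_{\bar k})$ and $i>0$ we have $H^i(\mathcal F\otimes P)=H^i(\mathcal H\otimes\psi^*P)=0$. So $\mathcal F\otimes\LL_0=\psi_*\LL_0^n$ is globally generated. Its fibre at the origin is the direct sum of the fibres of $\LL_0^n$ at the points of $A(k)$, which proves the linear independence.

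In particular, some $k$-rational section $\nu$ of $\LL_0^n$ vanishes at no point of $A(k)$. The embedding is projectively normal because $n\ge3$. As in Lemma~\ref{lem:laws}, the section $\delta^*\nu$ then gives a biquadratic law, and this law is $k$-complete.
\end{proof}

\end{document}
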